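\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A Neumann isoperimetric problem]{A Neumann isoperimetric problem beyond two axes of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The square and the equilateral triangle are conjectured to maximize the first nonzero Neumann eigenvalue $\mu_1$ among planar convex domains of given perimeter $P$, that is, $P^2\mu_1\le16\pi^2$. We prove this, with the equality cases and without computer assistance, for every convex domain that has a nontrivial orientation-preserving affine symmetry. This extends the theorem of Henrot, Lemenant and Lucardesi on domains with two axes of symmetry. With no symmetry assumption, we prove that $P^2\mu_1<17.3\,\pi^2$, and that both shapes are strict local maximizers among all convex domains.
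\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns upper bounds for the first nonzero eigenvalue $\mu_1(\Omega)$ of the Neumann Laplacian on a planar domain. If the area is prescribed, the disk makes $\mu_1$ largest, by the theorem of Szeg\H{o} and Weinberger \cite{Sz,W}. If the perimeter $P(\Omega)$ is prescribed, $\mu_1$ is unbounded in general. Among convex domains a maximizer exists, but it is not the disk \cite{HLL}. The expected answer goes back to a question of Laugesen, Polterovich and Siudeja, see \cite[Problem 9.2]{LS} and \cite[Conjecture 1.1]{HLL}.

\begin{conj}\label{conj}
Every planar convex domain satisfies
\begin{equation}\label{goal}
P^2(\Omega)\mu_1(\Omega)\le 16\pi^2 .
\end{equation}
\end{conj}

Squares and equilateral triangles both give equality. Laugesen and Siudeja \cite{LS} proved \eqref{goal} for triangles, and Dai and Sun \cite{DS} recently strengthened this to the harmonic mean of the first two nonzero eigenvalues. The closest work to ours is that of Henrot, Lemenant and Lucardesi \cite{HLL}, who proved \eqref{goal} for domains with two axes of symmetry. When the axes meet at the angle $\pi/3$, their proof uses a computer evaluation at about $530\,000$ points. They also treated parallelograms (see \cite{LR} for another proof) and, following an observation of Colesanti and Funano, centrally symmetric domains. Numerical studies of the problem can be found in \cite{BHM}. The recent polygonal inequalities of Endo and Osting \cite{EO} and Luo and Xie \cite{LX} concern the area constraint and do not imply \eqref{goal}.

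Our main result requires no reflection at all.

\begin{theorem}\label{main}
Let $\Omega$ be a planar convex domain which is mapped onto itself by an orientation-preserving affine map other than the identity. Then \eqref{goal} holds, with equality if and only if $\Omega$ is a square or an equilateral triangle.
\end{theorem}

The theorem applies to every convex domain invariant under a nontrivial rotation, and to all its affine images. Since two reflections compose to a rotation, it contains the main theorem of \cite{HLL}. It also contains the cases of triangles and of centrally symmetric domains.

Our other results assume no symmetry. Cheng's bound $\mu_1\le 4j_{0,1}^2/\operatorname{diam}^2$ \cite{Ch} and the inequality $P\le\pi\operatorname{diam}$ give $P^2\mu_1\le 23.14\,\pi^2$, and we know of no better general constant in print. We obtain one through a new bound involving the inradius $r(\Omega)$.

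\begin{theorem}\label{general}
Every planar convex domain satisfies
\begin{equation}\label{inradius}
\mu_1(\Omega)\le \frac{27\sqrt3\,\pi^3}{34}\,\frac{r^2(\Omega)}{|\Omega|^2},
\end{equation}
and consequently
\[
P^2(\Omega)\mu_1(\Omega)\le\frac{54\sqrt3}{17}\,\pi^3<17.3\,\pi^2 .
\]
\end{theorem}

Thus $P\sqrt{\mu_1}$ never exceeds its conjectured maximum $4\pi$ by more than $4\%$. Inequality \eqref{inradius} also has the following immediate consequence.

\begin{corollary}\label{cor}
Inequality \eqref{goal} holds whenever $r(\Omega)P(\Omega)\le1.92\,|\Omega|$.
\end{corollary}

For comparison, $rP\le2|\Omega|$ for every convex domain. Finally, the conjecture is true near both of its equality cases.

\begin{theorem}\label{local}
Let $\Omega_*$ be a square or an equilateral triangle. There is $\delta>0$ such that \eqref{goal} holds for every convex domain $\Omega$ within Hausdorff distance $\delta$ of $\Omega_*$, with equality only if $\Omega$ is similar to $\Omega_*$.
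\end{theorem}

We do not prove Conjecture \ref{conj} in full. It remains open, for instance, for general kites and trapezoids.

Theorem \ref{general} is proved in Section \ref{sec-general}. The strip used in \cite{HLL} to bound $\mu_1$ by the minimal width is replaced there by an angular sector, and the resulting bounds are added over the three angles of a circumscribed triangle. In Section \ref{sec-rot} we reduce Theorem \ref{main} to rotations of order three. This case is the main difficulty and occupies Section \ref{sec-three}. We inscribe a triangle in $\Omega$ and extend a test function to the three remaining caps, keeping it constant along the normals to the sides. Both terms of the Rayleigh quotient then depend linearly on the cap profile, and concavity reduces the problem to pointwise inequalities. The same extension gives Theorem \ref{local} in Section \ref{sec-local}. One elementary estimate is left to the Appendix.

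\section{Notation and useful bounds}

\subsection*{Notation}
A convex domain is a nonempty bounded open convex subset of $\R^2$. We write $z=x_1+ix_2$ and denote by $|\Omega|$ the area, by $w(\Omega)$ the minimal width, and by $\mathbb D$ the unit disk. If $\bar u$ is the mean of a real function $u$, then
\[
\mu_1(\Omega)=\min\Big\{\int_\Omega|\nabla u|^2\Big/\int_\Omega(u-\bar u)^2\ :\ u\in H^1(\Omega)\text{ nonconstant}\Big\}.
\]
The first positive zero $j'_{1,1}$ of $J_1'$ satisfies $(j'_{1,1})^2<3.39$.

\subsection*{Two known bounds}
If a convex domain contains the disk of radius $r$ centered at $0$, then
\begin{equation}\label{rP}
rP(\Omega)\le\int_{\partial\Omega}x\cdot\nu=2|\Omega| .
\end{equation}
We shall also use \cite[Lemma 1.3]{HLL}, which states that
\begin{equation}\label{width}
\mu_1(\Omega)\le\pi^2w^2(\Omega)/|\Omega|^2,\qquad\text{with equality only for rectangles.}
\end{equation}

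\subsection*{Concave profiles}
Let $W\not\equiv0$ be concave and Lipschitz on $[0,1]$, with $W(0)=W(1)=0$. Set $q(s)=s(1-s)$ and $\eta=2\int_0^1W$. We use two averages on $(0,1)$:
\[
\langle g\rangle=\frac2\eta\int_0^1gW\,ds,\qquad \E[g]=\frac1\eta\int_{(0,1)} g\,q\,d(-W'').
\]

\begin{lemma}\label{profile}
Both averages are taken with respect to probability measures. Moreover $W\le\eta$, and
\begin{gather}
\int_0^1W'^2=\eta\,\E[W/q],\qquad \langle\cos2\pi s\rangle\ge-\frac{16}{\pi^2}\,\E[q],\label{prof1}\\
\langle q^2\rangle=\frac{\E[1+q+2q^2]}{30},\qquad \langle q^3\rangle=\frac{\E[1+q+2q^2]}{140}+\frac{\E[q^3]}{28}.\label{prof2}
\end{gather}
\end{lemma}

\begin{proof}
Concavity gives $W\le\eta$, and an integration by parts gives the first identity. If $-G''=g$ and $G(0)=G(1)=0$, two integrations by parts give $\langle g\rangle=\E[2G/q]$. For $g=1$ we have $G=q/2$, so $\E[1]=1$. For $g=\cos2\pi s$ we have $G=-\sin^2(\pi s)/(2\pi^2)$, and $\sin\pi s\le4q$. For $g=q^2$ and $g=q^3$ the solutions are $G_2=(q+q^2+2q^3)/60$ and $G_3=\frac3{14}G_2+q^4/56$.
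\end{proof}

\section{A general bound on $\mu_1$}\label{sec-general}

Let $\Omega$ be a convex domain of area $A$, and let $V\notin\Omega$. In polar coordinates $(t,\vartheta)$ centered at $V$, with a suitable origin of angles,
\[
\Omega=\{0<\vartheta<\beta,\ \rho_-(\vartheta)<t<\rho_+(\vartheta)\}.
\]
Here $\beta$ is the angle under which $\Omega$ is seen from $V$. Let $\alpha=\frac12\int_0^\beta\rho_-^2\,d\vartheta$ be the area lying between $V$ and $\Omega$.

\begin{lemma}\label{sector}
For every $\theta\in[0,1]$,
\[
\Big(\frac{80}{81}-\frac43\theta^2\Big)\frac{A^2\mu_1(\Omega)}{\pi^2}\le\beta\,\big(2\alpha+(1-\theta)A\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with an annular sector.} Let $m(t)$ be the area of $\Omega\cap\{|x-V|<t\}$, and let $\ell(t)=m'(t)$ be the length of $\Omega\cap\{|x-V|=t\}$. As in the volume comparison behind \cite{Ch}, we have $\ell(t)\le\beta t$ and
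\[
\alpha+m(t)\ge\frac12\int_0^\beta\min(t,\rho_+)^2\,d\vartheta\ge\frac t2\,\ell(t).
\]
Hence $\ell^2\le2\beta(\alpha+m)$. Define $\tau(t)\ge0$ by $\beta\tau^2/2=\alpha+m(t)$. Then $\beta\tau\tau'=\ell\le\beta\tau$, so $x\mapsto\tau(|x-V|)$ is $1$-Lipschitz on $\Omega$. Since $m(|x-V|)$ is uniformly distributed on $(0,A)$, this function sends Lebesgue measure to $\beta\tau\,d\tau$ on an interval. We write the interval as $[c(1-h),c(1+h)]$, with $0<h\le1$. Then
\begin{equation}\label{ch}
A=2\beta c^2h,\qquad 2\alpha+A=\beta c^2(1+h^2).
\end{equation}

\emph{Step 2: the test function.} Write $\tau=c(1+hs)$. As a function on $\Omega$, $s$ satisfies $|\nabla s|\le1/(ch)$ and has the probability distribution $\frac12(1+hs)\,ds$ on $[-1,1]$. For $u=\sin(\pi s/2)$ we obtain
\[
\frac1A\int_\Omega|\nabla u|^2\le\frac{\pi^2}{8c^2h^2},\qquad
\frac1A\int_\Omega(u-\bar u)^2=\frac12-\frac{16h^2}{\pi^4}\ge\frac12\Big(1-\frac{h^2}3\Big).
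\]
Thus $\beta^2c^2\ge(1-h^2/3)A^2\mu_1/\pi^2$, and \eqref{ch} gives
\begin{align*}
\beta\big(2\alpha+(1-\theta)A\big)&=\beta^2c^2(1+h^2-2\theta h)\\
&\ge(1+h^2-2\theta h)\Big(1-\frac{h^2}3\Big)\frac{A^2\mu_1}{\pi^2}.
\end{align*}
To conclude, we minimize the following quadratic over $\theta\in\R$:
\[
(1+h^2-2\theta h)\Big(1-\frac{h^2}3\Big)+\frac43\theta^2\ge1-\frac{h^2(1-h^2)^2}{12}\ge\frac{80}{81}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $K=A^2\mu_1/\pi^2$ and $r=r(\Omega)$. The center of a largest disk in $\Omega$ belongs to the convex hull of its points of contact with $\partial\Omega$. If two of these points are antipodal, then $w=2r$, and \eqref{width} gives $K\le4r^2$.

Otherwise, the tangents at three contact points bound a triangle $T\supset\Omega$ whose incircle is this disk. Let $\beta_1,\beta_2,\beta_3$ be its angles. From the corresponding vertices, $\Omega$ is seen under exactly these angles. The three regions between the vertices and $\Omega$ lie in different corners of $T$ outside the incircle. Their areas therefore satisfy $\sum\alpha_j\le|T|-A$.

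Apply Lemma \ref{sector} at each vertex with $\theta=\beta_j/\pi$, divide by $\beta_j$, and add. Since $\sum\beta_j=\pi$, we find
\[
K\Big(\frac{80}{81}\sum\frac1{\beta_j}-\frac4{3\pi}\Big)\le2\sum\alpha_j+2A\le2|T|=2r^2\sum\cot\frac{\beta_j}2 .
\]
Write $\sum1/\beta_j=9/\pi+\sigma$, where $\sigma\ge0$. The function $2\cot(\beta/2)-4/\beta$ is concave on $(0,\pi)$, because its Taylor coefficients are nonpositive. Jensen's inequality gives $2\sum\cot(\beta_j/2)\le6\sqrt3+4\sigma$. Therefore
\[
\frac K{r^2}\le\frac{6\sqrt3+4\sigma}{\frac{68}{9\pi}+\frac{80}{81}\sigma}\le\max\Big(\frac{27\sqrt3\,\pi}{34},\frac{81}{20}\Big)=\frac{27\sqrt3\,\pi}{34}=4.3211\ldots
\]
This proves \eqref{inradius}, and \eqref{rP} gives the bound on $P^2\mu_1$.
\end{proof}

\section{Reduction to rotations of order three}\label{sec-rot}

Let $n\ge3$ be odd, let $\omega=e^{2\pi i/n}$, and let $\Omega=\omega\Omega$ be a convex domain. A \emph{test map} is a nonzero Lipschitz function $f=f_1+if_2:\Omega\to\mathbb C$ such that $f(\omega z)=\omega f(z)$. We set
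\[
N=\int_\Omega|\nabla f|^2=2\int_\Omega\big(|f_z|^2+|f_{\bar z}|^2\big),\qquad
D=\int_\Omega|f|^2,\qquad H=2\re\int_\Omega f_z^2 .
\]
These quantities do not change when $\Omega$ and the values of $f$ are rotated by the same angle.

Under $z\mapsto\omega z$, each of $f$, $f^2$, $f_{\bar z}^2$, $f_zf_{\bar z}$ and $\overline{f_z}f_{\bar z}$ is multiplied by $\omega$, $\omega^2$ or $\omega^4$. Their integrals therefore vanish. Since $\partial_1f_1=\re(f_z+f_{\bar z})$ and $\partial_2f_1=\im(f_{\bar z}-f_z)$, it follows that $f_1$ has mean zero and
\begin{equation}\label{split}
\int_\Omega f_1^2=\frac D2,\qquad\int_\Omega(\partial_1f_1)^2=\frac{N+H}4,\qquad\int_\Omega(\partial_2f_1)^2=\frac{N-H}4 .
\end{equation}

\begin{proposition}\label{key}
Every such domain $\Omega$ has a test map satisfying
\begin{equation}\label{good}
P^2(\Omega)N\le16\pi^2D\qquad\text{and}\qquad H\ge\tfrac23N .
\end{equation}
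The first inequality can be made strict unless $\Omega$ is an equilateral triangle.
\end{proposition}

For nearly round domains, the test functions of Weinberger \cite{W} are enough.

\begin{lemma}\label{round}
We have $P^2(\Omega)\le4n\tan(\pi/n)|\Omega|$. If $P^2(\Omega)\le14.82\,|\Omega|$, there is a test map satisfying \eqref{good} strictly.
\end{lemma}

\begin{proof}
Let $r$ be the distance from $0$ to $\partial\Omega$. Rotating the supporting line at a nearest point shows that $\Omega$ lies in a regular $n$-gon of inradius $r$. Hence $|\Omega|\le nr^2\tan(\pi/n)$, and the first claim follows from \eqref{rP}.

Normalize $|\Omega|=\pi$, so that $0.6<\pi/(3\sqrt3)\le r^2\le1$. Take $f=g(|z|)z/|z|$ with $g(t)=J_1(j'_{1,1}\min(t,1))$. The function $g$ is nondecreasing, while $g/t$ and $g'^2+g^2/t^2$ are nonincreasing \cite{W}. Comparison with the disk gives
\[
N\le\int_{\mathbb D}|\nabla f|^2=(j'_{1,1})^2\int_{\mathbb D}|f|^2<3.39\,\min\big(D,\pi g(1)^2\big).
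\]
Since $14.82\cdot3.39<16\pi$, the first inequality in \eqref{good} holds strictly. Also $2f_z=g'+g/t$, where $t=|z|$, so
\[
H-\frac N2=\int_\Omega\frac{gg'}t\ge\pi g(r)^2\ge\pi r^2g(1)^2>\frac{0.6}{3.39}N>\frac N6 .\qedhere
\]
\end{proof}

As $20\tan(\pi/5)<14.54$, this proves Proposition \ref{key} for $n\ge5$. The case $n=3$ is proved in Section \ref{sec-three}. We first deduce the main theorem, transplanting test functions by a linear map as Laugesen and Siudeja \cite{LS} did for triangles.

\begin{proof}[Proof of Theorem \ref{main}]
Place the centroid at $0$. Up to a similarity, $\Omega=L\Omega_0$, where $L=\operatorname{diag}(1,b)$, $0<b\le1$, and the inertia matrix of $\Omega_0$ is scalar. The given affine symmetry preserves area, centroid and inertia matrix, so it becomes a rotation of $\Omega_0$. The rotations preserving $\Omega_0$ form a nontrivial closed group. This group contains the rotation through $2\pi/n$ for some prime $n$.

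\emph{Step 1: $n=2$.} This case is in \cite{HLL}. The domain $\Omega$ is centrally symmetric, so $w=2r$, and \eqref{goal} follows from \eqref{rP} and \eqref{width}. Equality requires a rectangle with $rP=2|\Omega|$, that is, a square.

\emph{Step 2: $n\ge3$ and $b^2\le1/5$.} By symmetry, both components of the unit tangent to $\partial\Omega_0$ have mean square $1/2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{perL}
P^2(\Omega)\le\frac{1+b^2}2P^2(\Omega_0).
\end{equation}
Using the test function $x_1$, as in \cite{KS}, we find
\[
\mu_1(\Omega)\le\frac{2|\Omega_0|}{\int_{\Omega_0}|z|^2}\le\frac{4\pi}{|\Omega_0|}.
\]
By Lemma \ref{round}, $P^2(\Omega_0)\le12\sqrt3\,|\Omega_0|$. Hence $P^2(\Omega)\mu_1(\Omega)\le\frac{144\sqrt3}5\pi<50\pi<16\pi^2$.

\emph{Step 3: $n\ge3$ and $b^2>1/5$.} Let $f$ be the test map on $\Omega_0$ given by Proposition \ref{key}. Using $f_1\circ L^{-1}$ and \eqref{split}, we obtain
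\[
\mu_1(\Omega)\le\frac{N+H+b^{-2}(N-H)}{2D}\le\frac ND\,\frac{5b^2+1}{6b^2}.
\]
Together with \eqref{perL}, this yields
\[
P^2(\Omega)\mu_1(\Omega)\le\frac{P^2(\Omega_0)N}{D}\Big(1-\frac{(1-b^2)(5b^2-1)}{12b^2}\Big)\le16\pi^2 .
\]
Equality requires that $b=1$ and that $\Omega_0$ be an equilateral triangle.
\end{proof}

\section{The case of a rotation of order three}\label{sec-three}

We now prove Proposition \ref{key} for $n=3$.

\subsection*{Description of the shapes}
After a rotation and a dilation, we may assume that $-1$ is a point of $\overline\Omega$ farthest from $0$. Then $T\subset\Omega\subset\mathbb D$, where $T$ is the triangle whose vertices are the cube roots of $-1$. Parametrize its vertical side by $z(s)=\frac12+i\sqrt3(s-\frac12)$, $s\in[0,1]$. The domain consists of $T$ and three rotated copies of a cap
\[
\{z(s)+\sqrt3\,t\ :\ 0\le t<W(s)\},
\]
where $W$ is concave. The inclusion in $\mathbb D$ reads $W/\sqrt3+W^2\le q$. In particular, $W$ vanishes at the endpoints and is Lipschitz. Put
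\[
a=\frac{|\Omega|}{|T|}-1=4\sqrt3\int_0^1W,\qquad p=\int_0^1W'^2,\qquad v=\frac W{\sqrt3}.
\]
Then $a\le\pi/|T|-1<1.42$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{per}
P^2(\Omega)\le27(1+p).
\end{equation}
If $a>0$, Lemma \ref{profile} gives
\begin{equation}\label{constraints}
p=\frac a2\,\E[v/q],\qquad 0\le v\le\frac a6,\qquad v(1+3v)\le q\le\frac14 .
\end{equation}

Given a smooth test map $f$ on $\overline T$, we extend it to each cap so that it is constant along the normals to the corresponding side. Let $N_T,D_T,H_T$ be the integrals over $T$. For the extension,
\begin{equation}\label{ext}
\begin{gathered}
N=N_T+a|T|\langle|\partial_2f|^2\rangle,\qquad D=D_T+a|T|\langle|f|^2\rangle,\\
H=H_T-\tfrac12a|T|\langle\re(\partial_2f)^2\rangle,
\end{gathered}
\end{equation}
where the averaged functions are evaluated at $z(s)$.

\subsection{The case $a\le2/5$}
Let $k=4\pi/(3\sqrt3)$, so that $27k^2=16\pi^2$. We use the first Neumann eigenfunctions of $T$, in the form
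\begin{equation}\label{lame}
f=-\sum_{j=0}^2\omega^je^{-ik\im(\bar\omega^jz)}=2e^{i\phi}\cos\Big(\frac{2\pi}3\Big(x_1-\frac12\Big)\Big)-e^{-2i\phi},
\end{equation}
where $\phi=kx_2/2$. Direct integration (see also \cite{LS}) gives
\begin{equation}\label{lameint}
D_T=3|T|,\qquad N_T=3k^2|T|,\qquad H_T=\frac{243}{32\pi^2}N_T>0.769\,N_T .
\end{equation}
This settles the case $a=0$, so let $a>0$. On the vertical side, $|\phi|\le\pi/3$ and $\cos3\phi=-\cos2\pi s$. There we have
\begin{equation}\label{trace}
\begin{gathered}
|f|^2=5+4\cos2\pi s,\qquad|\partial_2f|^2=k^2(2-2\cos2\pi s),\\
-\re(\partial_2f)^2=|\partial_2f|^2\cos\phi .
\end{gathered}
\end{equation}
Set $\gamma=1+2\langle\cos2\pi s\rangle$. By \eqref{prof1}, $\gamma\ge\E[1-32q/\pi^2]>0$, and by \eqref{ext},
\[
N=k^2|T|(3+3a-a\gamma),\qquad D=|T|(3+3a+2a\gamma).
\]
In view of \eqref{per}, the first inequality in \eqref{good} holds strictly if $p(1+a)<a\gamma$. By \eqref{constraints},
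\[
p(1+a)\le0.7\,a\,\E\Big[\min\Big(1,\frac1{15q}\Big)\Big].
\]
It therefore suffices to check that
\[
0.7\min\Big(1,\frac1{15q}\Big)+\frac{32}{\pi^2}\,q<1\qquad\text{for }0<q\le\frac14 .
\]
The left side increases up to $q=1/15$ and is convex afterwards. Its values at $1/15$ and $1/4$ are less than $0.917$ and $0.998$, respectively.

For the second inequality, put $c=\cos\phi\in[\frac12,1]$. By \eqref{trace},
\[
\tfrac23|\partial_2f|^2+\tfrac12\re(\partial_2f)^2=\frac{k^2}3(1+c)(2c-1)^2(4-3c)\le\frac23k^2,
\]
since the polynomial increases on $[\frac12,1]$. Thus \eqref{ext} and \eqref{lameint} give
\[
H-\tfrac23N\ge k^2|T|\big(0.307-\tfrac23a\big)>0 .
\]

\subsection{The case $a>2/5$}
If $1+p\le0.713(1+a)$, then \eqref{per} gives $P^2(\Omega)\le0.713\cdot12\sqrt3\,|\Omega|<14.82\,|\Omega|$, and Lemma \ref{round} applies. We may therefore assume that
\begin{equation}\label{notround}
1+p>0.713\,(1+a).
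\end{equation}
This time we take
\[
f=z-\tfrac14\bar z^2-\tfrac12z|z|^2 .
\]
Writing $\rho=|z|^2$ and $m=\re z^3$, we have $f_z=1-\rho$ and
\[
|\nabla f|^2=2-\tfrac72\rho+\tfrac52\rho^2+m,\qquad
|f|^2=\rho-\tfrac{15}{16}\rho^2+\tfrac14\rho^3-\tfrac12m+\tfrac14\rho m .
\]
The means of $\rho,\rho^2,\rho^3,m,\rho m$ over $T$ are $\frac14,\frac1{10},\frac{29}{560},-\frac1{10},-\frac2{35}$. Hence
\[
N_T=\tfrac{51}{40}|T|,\qquad D_T=\tfrac{459}{2240}|T|,\qquad H_T=\tfrac65|T| .
\]
On the vertical side, $f=\frac38+i(\frac98x_2-\frac12x_2^3)$ and $x_2^2=\frac34-3q$. Therefore
\[
\partial_2f=\tfrac92iq,\qquad|f|^2=\tfrac9{16}(1-9q^2-12q^3).
\]
Set $B=a\,\E[q+2q^2]$. Using \eqref{prof2}, \eqref{ext} and the inequality $q^3\le(q+2q^2)/24$, valid on $[0,\frac14]$, we obtain
\[
N=\frac{3|T|}{40}(17+9a+9B),\qquad D\ge\frac{9|T|}{4480}(102+172a-113B).
\]
Moreover, since $a+B\le\frac{11}8a<2$,
\[
H-\tfrac23N=|T|\Big(\frac7{20}-\frac9{80}(a+B)\Big)>0 .
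\]
By \eqref{per}, the strict inequality $P^2(\Omega)N<16\pi^2D$ now follows from the next lemma, which is proved in the Appendix.

\begin{lemma}\label{numeric}
If $a\ge2/5$ and \eqref{constraints} and \eqref{notround} hold, then
\[
(1+p)(17+9a+9B)<\frac{\pi^2}{63}\,(102+172a-113B).
\]
\end{lemma}

This completes the proofs of Proposition \ref{key} and Theorem \ref{main}.

\section{The case of shapes close to the square or the triangle}\label{sec-local}

In this section we prove Theorem \ref{local}. Let $\Omega_*$ have $n\in\{3,4\}$ sides of length $1$ and center $0$. Its eigenvalue is $\mu_*=16\pi^2/n^2$. For the triangle, let $f_*$ be the rescaled map \eqref{lame}. For the square $(-\frac12,\frac12)^2$, let $f_*=(\sin\pi x_1,\sin\pi x_2)$. On each side, parametrized by arclength $s\in[0,1]$,
\begin{equation}\label{density}
\mu_*|f_*|^2-|\partial_sf_*|^2=\frac{\mu_*}{|\Omega_*|}\Big(\int_{\Omega_*}|f_*|^2\Big)(1+\kappa\cos2\pi s).
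\end{equation}
Here $\kappa=2$ for the triangle, by \eqref{trace}, and $\kappa=1$ for the square. Below, $o(1)$ refers to $\Omega\to\Omega_*$ in the Hausdorff distance, and $c,C$ are positive constants independent of $\Omega$.

\subsection*{Step 1: an inscribed polygon}
For each vertex $V_j$ of $\Omega_*$, choose a point of $\overline\Omega$ maximizing $x\cdot V_j$. These points converge to the $V_j$ and span a polygon $\Pi\subset\Omega$. At each of them, $\Omega$ has a supporting line making angles $\pi/n+o(1)$ with the adjacent sides of $\Pi$. Thus $\Omega$ consists of $\Pi$ and $n$ caps. After division by the length $1+o(1)$ of its base, each cap is the subgraph of a concave function $W_j$ on $[0,1]$, with
\begin{equation}\label{small}
0\le W_j(s)\le\big(\tan(\pi/n)+o(1)\big)\min(s,1-s),\qquad\max W_j=o(1).
\end{equation}
Put $a_j=\int_0^1W_j/|\Omega_*|$ and $a=\sum a_j$.

After a similarity close to the identity, we have $\Pi=e^S\Pi_\e$. Here $S$ is a small symmetric matrix of trace zero. For the triangle, $\e=0$ and $\Pi_0=\Omega_*$. For the square, $\e\in\R^2$ is small and $\Pi_\e$ has the vertices
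\[
(x_1+\e_2x_1x_2,\ x_2+\e_1x_1x_2),\qquad x_1,x_2=\pm\tfrac12 .
\]
For the triangle let $f^\e=f_*$, and for the square let
\[
f^\e=(\sin\pi x_1+2\e_2x_1\sin\pi x_2,\ \ \sin\pi x_2+2\e_1x_2\sin\pi x_1).
\]
Second-order expansions of this kind, near squares and rectangles, were used for other purposes in \cite{EO,LSW}. We take $f=f^\e\circ e^{-S}$ on $\Pi$ and extend it to the caps as in Section \ref{sec-three}.

For $U=\Pi$ or $U=\Omega$, define the $2\times2$ matrices
\[
\mathbf N_{il}=\int_U\nabla f_i\cdot\nabla f_l,\qquad
\mathbf D_{il}=\int_U(f_i-\bar f_i)(f_l-\bar f_l),\qquad
\mathbf B=\mathbf D^{-1/2}\mathbf N\mathbf D^{-1/2},
\]
where the bars denote means over $U$. Write the eigenvalues of $\mathbf B$ as $m(U)\pm d(U)$, with $d(U)\ge0$. Then $\mu_1(U)\le m(U)-d(U)$.

\subsection*{Step 2: estimates on the polygon}
We claim that
\begin{equation}\label{polygon}
\begin{aligned}
P^2(\Pi)m(\Pi)&\le16\pi^2-c|\e|^2+C|S|(|S|+|\e|),\\
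d(\Pi)&\ge c|S|-C|\e|^2 .
\end{aligned}
\end{equation}
Both $P(\Pi)$ and $\mathbf B(\Pi)$ are smooth in $(S,\e)$, and $\mathbf B=\mu_*I$ at the origin. A symmetry of $\Omega_*$ acts linearly on $(S,\e)$, preserves $P$, and conjugates $\mathbf B$. It follows that $P$ and $m$ have no linear terms, and that their quadratic terms in $\e$ alone are multiples of $|\e|^2$. The half-turn of the square also shows that $\mathbf B$ is even in $\e$.

To find the coefficient of $|\e|^2$, take $S=0$ and $\e=(t,0)$. Then $\Pi$ is the trapezoid $\{|x_1|<\frac12,\ |x_2|<\frac12(1+tx_1)\}$. It has area $1$ and perimeter $4+t^2/4+O(t^4)$. The matrices $\mathbf N$ and $\mathbf D$ are diagonal by parity in $x_2$. Put $Q(u,v)=\int_\Pi(\nabla u\cdot\nabla v-\pi^2uv)$. We have $Q(f_1,f_1)=0$, $\bar f_1=2t/\pi^2$ and $\bar f_2=0$. For $u=\sin\pi x_2$ and $v=x_2\sin\pi x_1$,
\[
Q(u,u)=0,\qquad Q(u,v)=\int_{\partial\Pi}v\,\partial_\nu u=-t+O(t^2),\qquad Q(v,v)=\tfrac12+O(t).
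\]
Since $f_2=u+2tv$, we get $\mathbf N-\pi^2\mathbf D=t^2\operatorname{diag}(4/\pi^2,-2)+O(t^3)$. As $\mathbf D=\frac12I+O(t)$,
\[
P^2(\Pi)m(\Pi)=16\pi^2\Big(1+\Big(\frac18+\frac4{\pi^4}-\frac2{\pi^2}\Big)t^2\Big)+O(t^3).
\]
The coefficient of $t^2$ in parentheses is less than $-0.036$. This proves the first line of \eqref{polygon}.

For the second line, it suffices to show that the term of $\mathbf B$ linear in $S$, which has trace zero, vanishes only when $S=0$. This term is
\[
-\frac2{\mathbf D_{11}}\Big(\int_{\Omega_*}\nabla f_{*,i}\cdot S\nabla f_{*,l}\Big)_{il}.
\]
For the square, its diagonal entries are $-2\pi^2S_{ii}$ and its off-diagonal entry is $-16S_{12}$. For the triangle, use coordinates in which $S$ is diagonal. By \eqref{split} and \eqref{lameint}, the diagonal entries are then $-2\mu_*\frac{243}{32\pi^2}S_{ii}$. The claim follows.

\subsection*{Step 3: the caps}
On the sides of $\Pi$, the map $f$ converges to $f_*$ in $C^1$, and its mean over $\Pi$ is $o(1)$. Up to errors $o(a)$, passing from $\Pi$ to $\Omega$ therefore adds
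\[
\sum_j\int_0^1W_j\,\partial_sf_*\otimes\partial_sf_*\ \text{ to }\mathbf N,\qquad
\sum_j\int_0^1W_j\,f_*\otimes f_*\ \text{ to }\mathbf D .
\]
In particular, $d(\Omega)\ge d(\Pi)-Ca$. Let $\E_j$ be the average of Lemma \ref{profile} for $W_j$, omitting empty caps. Since $m=\frac12\operatorname{tr}(\mathbf D^{-1}\mathbf N)$, formulas \eqref{density} and \eqref{prof1} give
\[
\log\frac{m(\Omega)}{m(\Pi)}\le-\sum_ja_j\,\E_j\Big[1-\frac{32}{\pi^2}q\Big]+o(a).
\]
Next, use $\sqrt{1+W_j'^2}\le1+W_j'^2/2$, together with \eqref{prof1} and the identity $2|\Omega_*|/n=\frac12\cot(\pi/n)$. We find
\[
\log\frac{P^2(\Omega)}{P^2(\Pi)}\le\sum_ja_j\,\E_j\Big[\frac{\cot(\pi/n)\,W_j}{2q}\Big]+o(a).
\]
Where $q\le1/10$, we have $\max(s,1-s)\ge4/5$, so \eqref{small} bounds the last bracket by $5/8+o(1)$. On this set $1-32q/\pi^2>0.675$. Where $q\ge1/10$, the last bracket is $o(1)$, while $1-32q/\pi^2>0.18$. Hence, for $\Omega$ close enough to $\Omega_*$,
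\begin{equation}\label{caps}
P^2(\Omega)m(\Omega)\le e^{-a/25}P^2(\Pi)m(\Pi).
\end{equation}

\subsection*{Step 4: conclusion}
For every $\theta\in(0,1)$ we have $\mu_1(\Omega)\le m(\Omega)-\theta d(\Omega)$. Since $P(\Omega)\ge1$, estimates \eqref{polygon} and \eqref{caps} give
\begin{align*}
P^2(\Omega)\mu_1(\Omega)\le16\pi^2&-c(a+|\e|^2)+C|S|(|S|+|\e|)\\
&-\theta\big(c|S|-C(a+|\e|^2)\big).
\end{align*}
Fix $\theta$ with $\theta C\le c/2$. For $\Omega$ close enough to $\Omega_*$, the right side is at most
\[
16\pi^2-\frac{\theta c}2\,\big(a+|\e|^2+|S|\big).
\]
This is less than $16\pi^2$ unless $a=0$, $\e=0$ and $S=0$, in which case $\Omega$ is similar to $\Omega_*$. Theorem \ref{local} is proved.\qed

\appendix
\section{Proof of Lemma \ref{numeric}}

Put $\lambda(a)=(24+32a+25a^2)/72$ and $y=a-2p=a\,\E[1-v/q]\ge0$.

\emph{Step 1: $B\le\lambda(a)y$.} Let $a'=\min(a,1)$. By \eqref{constraints}, $v\le a'/6$. Since $\lambda$ is increasing, it suffices to prove that
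\[
q^2+2q^3\le\lambda(a')(q-v)\qquad\text{for }v(1+3v)\le q\le\tfrac14 .
\]
By convexity in $q$, we need only check the endpoints. At $q=v(1+3v)$, the inequality follows from
\[
(1+3v)^2(1+2v+6v^2)\le\frac{24+32a'+18a'^2+6a'^3+a'^4}{24}\le3\lambda(a').
\]
At $q=1/4$, it follows from $\lambda(a')(3-2a')\ge9/8$. This holds because $2/5\le a'\le1$ and
\[
72\lambda(a')(3-2a')-81=(1-a')(50a'^2+39a'-9).
\]

\emph{Step 2: reduction to one variable.} Write $\lambda=\lambda(a)$. By Step 1, the right side of the desired inequality exceeds the left side by at least
\[
\Phi(y)=15.97+26.94\,a-17.71\,\lambda y-\Big(1+\frac{a-y}2\Big)(17+9a+9\lambda y).
\]
Assumption \eqref{notround} says that $y<y_0:=0.574-0.426\,a$, and $y_0<0.404$. On $[0,y_0]$,
\[
\Phi'(y)=8.5+4.5\,a-\lambda(26.71+4.5\,a-9y)\le8.5+4.5\,a-23\lambda<0 .
\]
It remains to show that $\Phi(y_0)>0$.

\emph{Step 3: the endpoint.} We have
\begin{align*}
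\Phi(y_0)&=3.849+8.402\,a-6.417\,a^2-\lambda y_0(24.127+6.417\,a)\\
&\ge3.849+8.402\,a-6.417\,a^2-\lambda\,(13.85-6.59\,a-2.73\,a^2).
\end{align*}
Expanding, and then setting $t=a-2/5\ge0$, we obtain
\begin{align*}
72\,\Phi(y_0)&\ge-55.272+319.904\,a-531.874\,a^2+252.11\,a^3+68.25\,a^4\\
&\ge5+t\,(32-164\,t+361\,t^2).
\end{align*}
The last quadratic is positive, since $164^2<4\cdot32\cdot361$. This proves the lemma.\qed

\end{document}
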